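\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{A coupling proof of monotonicity for\\
excited random walk in dimensions $d\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, by a coupling and a union bound, that the speed of excited random
walk on $\Z^d$ is a strictly increasing function of the excitement parameter
$\beta\in[0,1]$ for every $d\ge 6$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

\emph{Excited random walk} (ERW), introduced by Benjamini and Wilson
\cite{BW03}, moves like simple random walk on $\Z^d$, except that its first
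departure from each site has a bias $\beta$ along the first coordinate axis.
B\'erard and Ram\'irez \cite{BR07} showed that it has a deterministic limiting
speed for all $d\ge2$. It is not obvious that this speed increases with
$\beta$, since a change in the bias also changes how often new sites are found.

Van der Hofstad and Holmes \cite{HH10} proved strict monotonicity on $[0,1]$
for $d\ge9$, and near $\beta=0$ for $d=8$. They differentiate a lace expansion
for the speed, bound three families of diagrams, and insert rigorous numerical
estimates of Green's functions. Their method was extended to other models in
\cite{Hol12,HS12}. Pham \cite{Pham15} found a second approach, through cut
times and Girsanov's transform. It gives monotonicity near $\beta=0$ for
$d\ge8$, and on $[0,1]$ above an unspecified dimension.

Here we compare two walks with different parameters directly, at a fixed time.
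The argument needs no expansion, no derivative in $\beta$, no cut times and no
numerical input.

\subsection{Main results}
\label{sec-results}

Write $\theta(\beta,d)$ for the speed in the direction of the bias, as defined
in \eqref{e:lln} below.

\begin{THM}[Strict monotonicity of the speed]
\label{thm:main}
If $d\ge6$ and $0\le\alpha<\beta\le1$, then
\[
\theta(\beta,d)-\theta(\alpha,d)\ge\frac{\beta-\alpha}{8d}.
\]
\end{THM}

This contains \cite[Theorem 1.1]{HH10}. To our knowledge, monotonicity on the
whole of $[0,1]$ is new for $d=6,7,8$.

We now define the model. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$,
and let $I[A]$ be the indicator of $A$. ERW with parameter $\beta\in[0,1]$
starts at $\omega_0=0$. Given $\omega_0,\dots,\omega_n$, its next step equals
$e\in\{\pm e_1,\dots,\pm e_d\}$ with probability
\begin{equation}
\label{e:model}
\frac{1+\beta F_n\,(e\cdot e_1)}{2d},\qquad\text{where }
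F_n=I\big[\omega_n\notin\{\omega_0,\dots,\omega_{n-1}\}\big].
\end{equation}
In particular $F_0=1$. For $d\ge2$ there is a constant $\theta(\beta,d)$ such
that
\begin{equation}
\label{e:lln}
n^{-1}\omega_n\cdot e_1\longrightarrow\theta(\beta,d)
\qquad\text{almost surely.}
\end{equation}
For $\beta>0$ this is \cite[Theorem 1(i)]{BR07} with $p=(1+\beta)/2$, and for
$\beta=0$ it is the ordinary strong law. The other coordinates have i.i.d.\
centred increments, and hence speed zero. The existence of the limit
\eqref{e:lln} is the only result on ERW that we use.

\section{An overview of the proof and the coupling}
\label{sec-overview}

\paragraph{The coupling.}
We use the coupling of ERW with simple random walk from \cite{BW03} (see also
\cite[Section 4.1]{BR07}), for all $\beta$ at once. Let $\xi_t$ and $U_t$,
$t\ge0$, be independent, with $\xi_t$ uniform on $\{\pm e_1,\dots,\pm e_d\}$
and $U_t$ uniform on $(0,1)$. Set $\omega_0^\beta=0$ and
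\begin{equation}
\label{e:coupling}
\omega^\beta_{t+1}-\omega^\beta_t
=\xi_t+2e_1F^\beta_t\,I[\xi_t=-e_1,\ U_t\le\beta],
\end{equation}
where $F_t^\beta$ is the indicator in \eqref{e:model} for the path
$\omega^\beta$. Thus at a new site a proposed step $-e_1$ is reversed with
probability $\beta$, so $\omega^\beta$ is an ERW with parameter $\beta$.
Taking expectations in \eqref{e:coupling} and using bounded convergence in
\eqref{e:lln} gives the well-known formula
\begin{equation}
\label{e:speed}
\theta(\beta,d)=\lim_{T\to\infty}\frac1T\sum_{n=0}^{T-1}
\frac{\beta}{d}\,\mE[F^\beta_n].
\end{equation}

\paragraph{The projected walk.}
Reducing the first coordinate modulo $2$ maps $\Z^d$ onto the group
$\Gamma=(\Z/2\Z)\times\Z^{d-1}$. By \eqref{e:coupling}, all the walks
$\omega^\beta$ have the same image in $\Gamma$, namely the random walk
$Y_n=\xi_0+\dots+\xi_{n-1}$, whose steps are i.i.d. Put
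\begin{equation}
\label{e:GB}
p_t(y)=\mP(Y_t=y),\qquad G=\sum_{t\ge0}p_t(0),\qquad
B=\sup_{y\in\Gamma}\sum_{t\ge0}(t+1)p_t(y).
\end{equation}
As in \cite{BW03}, we note that $\omega^\beta$ is at a new site whenever its
projection is. Reversing the order of $\xi_0,\dots,\xi_{n-1}$, we get
\begin{equation}
\label{e:fresh}
\mE[F_n^\beta]\ge\mP\big(Y_n\notin\{Y_0,\dots,Y_{n-1}\}\big)
=\mP\big(0\notin\{Y_1,\dots,Y_n\}\big)\ge\frac1G,
\end{equation}
since $1/G$ is the probability that $Y$ never returns to $0$.

\paragraph{Strategy of the proof.}
Fix $0\le\alpha<\beta\le1$ from now on. By \eqref{e:fresh},
\begin{align}
\beta\,\mE[F_n^\beta]-\alpha\,\mE[F_n^\alpha]
&=(\beta-\alpha)\mE[F_n^\beta]+\alpha\,\mE[F_n^\beta-F_n^\alpha]\notag\\
&\ge\frac{\beta-\alpha}{G}-\mP(F_n^\alpha\ne F_n^\beta).
\label{e:strategy}
\end{align}
In view of \eqref{e:speed}, it suffices to bound the last probability by a
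small multiple of $\beta-\alpha$, uniformly in $n$. Section~\ref{sec-chains}
gives such a bound in terms of $B$. Section~\ref{sec-green} estimates $G$ and
$B$, and Section~\ref{sec-proof} combines these estimates.

\section{Bound on the probability of disagreement}
\label{sec-chains}

\begin{PRP}[Disagreement bound]
\label{prp:disagree}
If $B<2d$, then for every $n\ge0$,
\[
\mP(F_n^\alpha\ne F_n^\beta)\le(\beta-\alpha)\,\frac{B}{2d-B}.
\]
\end{PRP}

We trace a disagreement back to its source, in the spirit of disagreement
percolation \cite{BM94}. This produces a sequence of overlapping loops of $Y$.
Passing to a minimal such sequence is the idea behind the laces of Brydges and
Spencer \cite{BS85}, and the use of a projected walk to bound the loops is
taken from \cite{HH10}.

Call a time $t$
\begin{align*}
&\text{\emph{blue}\quad if $\xi_t=-e_1$ and $U_t\le\alpha$},\\
&\text{\emph{red}\quad\ if $\xi_t=-e_1$ and $\alpha<U_t\le\beta$}.
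\end{align*}
Fix $n$, and set $s_0=t_0=n$. A \emph{chain} of length $N\ge1$ is a sequence
of pairs of integers $(s_1,t_1),\dots,(s_N,t_N)$ such that, for every
$i=1,\dots,N$, we have $0\le s_i\le t_i<t_{i-1}$ and the following event
occurs:
\[
E_i=\begin{cases}
\{Y_{s_i}=Y_{t_{i-1}},\ t_i\text{ is blue}\}&\text{if }i<N,\\
\{Y_{s_i}=Y_{t_{i-1}},\ t_i\text{ is red}\}&\text{if }i=N.
\end{cases}
\]
So the loop of $Y$ over $[s_i,t_{i-1}]$ contains the coloured time $t_i$, and
if $t_i$ is blue then the next loop ends at $t_i$.

\begin{LEM}[A disagreement forces an ordered chain]
\label{lem:chain}
If $F_n^\alpha\ne F_n^\beta$, then there is a chain with
\begin{equation}
\label{e:order}
0\le s_N\le t_N<s_{N-1}\le t_{N-1}<\dots<s_1\le t_1<s_0=n.
\end{equation}
\end{LEM}

\begin{proof}
Suppose that $F_u^\alpha\ne F_u^\beta$ at some time $u$. Then there is an
$s<u$ such that exactly one of the walks $\omega^\alpha,\omega^\beta$ is at
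the same site at times $s$ and $u$. Hence $Y_s=Y_u$. Moreover, the two walks
have different displacements over $[s,u]$, so they take different steps at
some time $t$ with $s\le t<u$. By \eqref{e:coupling}, either $t$ is red, or
$t$ is blue and $F_t^\alpha\ne F_t^\beta$.

Apply this with $u=n$ to obtain $(s_1,t_1)$. If $t_1$ is blue, apply it with
$u=t_1$ to obtain $(s_2,t_2)$, and so on. The times $t_i\ge0$ strictly
decrease, so the procedure stops at a red time and yields a chain.

Now take a chain of minimal length. If $s_i\le t_{i+1}$ for some $1\le i<N$,
then replacing the two pairs $(s_i,t_i),(s_{i+1},t_{i+1})$ by the single pair
$(s_i,t_{i+1})$ gives a shorter chain. Hence $t_{i+1}<s_i$ for all such $i$,
which gives \eqref{e:order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:disagree}]
Fix $N$. Let $q_i$ be the probability that a given time has the colour
required in $E_i$, so that $q_i=\alpha/(2d)$ for $i<N$ and
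$q_N=(\beta-\alpha)/(2d)$. Put $W_0=1$ and
\[
W_i=\sum\mP(E_1\cap\dots\cap E_i),\qquad 1\le i\le N,
\]
where the sum is over all integers $0\le s_i\le t_i<\dots<s_1\le t_1<n$. We
show that $W_i\le q_iBW_{i-1}$ by revealing the randomness backwards in time.

Fix the first $i-1$ pairs, write $r=s_{i-1}$, and let $\mathcal G$ be the
$\sigma$-field generated by $(\xi_u,U_u)_{u\ge r}$. The event $E_j$ involves
only the variables with index in $[s_j,t_{j-1})$, so $E_1,\dots,E_{i-1}$
belong to $\mathcal G$. The displacement $y=Y_{t_{i-1}}-Y_r$ is also
$\mathcal G$-measurable, and it does not depend on $(s_i,t_i)$.

If $s_i=r-\ell$, then there are $\ell$ choices of $t_i\in[s_i,r)$. For each of
them, $E_i$ says that $t_i$ has the required colour, which forces
$\xi_{t_i}=-e_1$, and that the other $\ell-1$ steps $\xi_u$ with
$u\in[s_i,r)$ add up to $e_1-y$ in $\Gamma$. By independence,
\[
\sum_{0\le s_i\le t_i<r}\mP(E_i\mid\mathcal G)
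=q_i\sum_{\ell=1}^{r}\ell\,p_{\ell-1}(e_1-y)\le q_iB.
\]
Multiplying by $I[E_1\cap\dots\cap E_{i-1}]$, taking expectations and summing
over the first $i-1$ pairs gives $W_i\le q_iBW_{i-1}$.

Thus a chain of length $N$ satisfying \eqref{e:order} exists with probability
at most $W_N\le q_1\cdots q_NB^N$. By Lemma~\ref{lem:chain}, and since
$\alpha\le1$,
\[
\mP(F_n^\alpha\ne F_n^\beta)
\le(\beta-\alpha)\sum_{N\ge1}\Big(\frac{B}{2d}\Big)^N
=(\beta-\alpha)\,\frac{B}{2d-B}.\qedhere
\]
\end{proof}

\section{Bounds on the Green's functions}
\label{sec-green}

It remains to estimate the two constants in \eqref{e:GB}. We write them as
Fourier integrals and integrate by parts, as in the usual proof of Hardy's
inequality.

\begin{LEM}[Bounds on $G$ and $B$]
\label{lem:green}
For $d\ge6$ we have $G\le 8/5$ and $B\le 2d/3$.
\end{LEM}

\begin{proof}
Let $m=d-1\ge5$ and $a\in\{1,2\}$. Write $\langle\,\cdot\,\rangle$ for the
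average over $k=(k_2,\dots,k_d)$ in the torus $[-\pi,\pi]^m$, and set
\[
S(k)=\sum_{j=2}^d(1-\cos k_j),\qquad J_a=\av{S^{-a}},\qquad J_0=1.
\]
Then $J_a<\infty$, because $S(k)\ge2|k|^2/\pi^2$ and $m>2a$.

Fourier inversion on $\Gamma$ reads
\[
p_t(y)=\frac12\sum_{k_1\in\{0,\pi\}}\av{e^{-\mathrm{i}(k_1,k)\cdot y}\phi^t},
\qquad \phi=\frac1d\sum_{j=1}^d\cos k_j.
\]
Here $d(1-\phi)$ equals $S$ when $k_1=0$, and $S+2$ when $k_1=\pi$. For
$0<z<1$ we have
\[
0<\sum_{t\ge0}(t+1)^{a-1}(z\phi)^t=(1-z\phi)^{-a}\le z^{-a}(1-\phi)^{-a}.
\]
Inserting this in the inversion formula and letting $z\uparrow1$ gives, for
all $y\in\Gamma$,
\[
\sum_{t\ge0}(t+1)^{a-1}p_t(y)\le\frac{d^a}{2}\av{S^{-a}+(S+2)^{-a}}.
\]
Since $S+2\ge S$ and $(S+2)^2\ge8S$, it follows that
\begin{equation}
\label{e:GBJ}
G\le dJ_1,\qquad B\le\frac{d^2}{2}\Big(J_2+\frac{J_1}{8}\Big).
\end{equation}

To bound $J_a$, note that $\Delta S=m-S$ and that, by Cauchy--Schwarz,
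\[
|\nabla S|^2=m-\sum_{j=2}^d\cos^2k_j\le m-\frac{(m-S)^2}{m}=2S-\frac{S^2}{m}.
\]
Apply the divergence theorem to $S^{-a}\nabla S$ on the torus with the ball
$\{|k|<\varepsilon\}$ removed. The boundary term is $O(\varepsilon^{m-2a})$,
and the divergence is $O(S^{-a})$, hence integrable. Letting
$\varepsilon\downarrow0$, we obtain
\[
0=\av{S^{-a}\Delta S-aS^{-a-1}|\nabla S|^2}
\ge(m-2a)J_a-\frac{m-a}{m}J_{a-1}.
\]
As $m\ge5$, the cases $a=1$ and $a=2$ give
\[
dJ_1\le\frac{m+1}{m}\cdot\frac{m-1}{m-2}\le\frac65\cdot\frac43=\frac85,
\qquad
J_2\le\frac1m\cdot\frac{m-2}{m-4}\,J_1\le\frac35J_1.
\]
By \eqref{e:GBJ}, $G\le\frac85$ and
$B\le\frac d2\cdot\frac85\big(\frac35+\frac18\big)=\frac{29}{50}d<\frac23d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec-proof}

Let $d\ge6$. Lemma~\ref{lem:green} gives $1/G\ge5/8$, $B<2d$ and
$B/(2d-B)\le1/2$. By \eqref{e:strategy} and Proposition~\ref{prp:disagree},
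for every $n\ge0$,
\[
\beta\,\mE[F_n^\beta]-\alpha\,\mE[F_n^\alpha]
\ge(\beta-\alpha)\Big(\frac58-\frac12\Big)=\frac{\beta-\alpha}{8}.
\]
Dividing by $d$ and averaging over $n$ as in \eqref{e:speed} proves the
theorem. \qed

\medskip

The last display shows that the mean of each individual step in the direction
$e_1$ is already strictly increasing in $\beta$. The argument does not reach
$2\le d\le5$, where $B$ is infinite.

\end{document}
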